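\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\forces}{\Vdash}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\S{{\mathsection}}
\def\R{{\mathbb R}}

\title[Almost disjoint families and the L\'evy collapse]{Almost disjoint families and the L\'evy collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of T\"ornquist's theorem that Solovay's model contains no infinite maximal almost disjoint family. The proof starts from the definition of the L\'evy collapse, and consists of one change of coordinates and one density argument. It uses neither Solovay's factorization theorem nor any regularity property of sets of reals.
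\end{abstract}

\section{Introduction}

{\bf (A)} A family $\mathcal A$ of infinite subsets of $\omega$ is \emph{almost disjoint} if any two distinct members have finite intersection. It is \emph{maximal}, or \emph{mad}, if in addition every infinite subset of $\omega$ has infinite intersection with one of its members. The Axiom of Choice provides infinite mad families, but gives no way of defining one.

Mathias \cite{mathias} proved that an infinite mad family is never analytic, and from a Mahlo cardinal he obtained a model of ZF that has none at all. His question whether Solovay's model \cite{solovay}, which requires only an inaccessible, already has this property was answered by T\"ornquist.

\begin{theorem}[T\"ornquist \cite{tornquist}]\label{t.main}
Solovay's model contains no infinite mad family.
\end{theorem}

The original argument is a transfinite analysis of forcing names. Further proofs were found by Neeman and Norwood \cite{NN}, by Schrittesser and T\"ornquist \cite{ST}, and by Horowitz and Todorcevic \cite{HT}. The two shortest that we know are recent. He, Luo and Zhang \cite{HLZ} show that an infinite mad family yields a set without the Ramsey property, and then invoke Mathias' theorem that Solovay's model has no such set. Zapletal \cite[Theorem 4.2]{zapletal} derives Theorem \ref{t.main} from an axiomatic theory of independence over the models $\mathrm{HOD}_x$, whose axioms he verifies separately for Solovay's model.

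In both cases a brief argument rests on a substantial prior analysis of the model. The traditional starting point of such an analysis is Solovay's factorization theorem, which says that the L\'evy extension $V[G]$ is again a L\'evy extension of $V[r]$ for every real $r\in V[G]$.

The purpose of this paper is to show that no such analysis is needed. In Section \ref{s.collapse} we check, directly on the coordinates, that a bounded block of $G$ can be replaced by a fresh generic block without changing $V[G]$. In Section \ref{s.main} we deduce Theorem \ref{t.main} by a density argument.

\medskip

{\bf (B)} We follow \cite{jech,kunen} for notation. The general forcing theory we use is the forcing theorem, the invariance of generic extensions under dense embeddings, and the product lemma: $g\times h$ is generic over a model $W$ if and only if $g$ is generic over $W$ and $h$ is generic over $W[g]$. A set $b$ \emph{almost contains} $a$ if $a\setminus b$ is finite, and \emph{meets} $a$ if $a\cap b\neq\emptyset$. Checks on ground model parameters are omitted.

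\medskip

{\bf (C)} The plan of Section \ref{s.main} is not new. One diagonalizes an ultrafilter from an intermediate model, and compares a member of the family with a generic copy of itself. Horowitz and Shelah \cite{HS} did this with a Ramsey ultrafilter in a different model; see also \cite[Chapter 14]{LZ}. Zapletal's proof, which needs no special ultrafilter, is the closest to ours. The sets $u(r)$ below are the sets $x(\sigma,r)$ of \cite{tornquist}, and Lemma \ref{l.resample} is an easy instance of the familiar absorption property of the collapse.

The contribution here is the observation that this one instance suffices. It takes the place of the factorization theorem, of the models $\mathrm{HOD}_x$, and of the independence relation with its axioms. Moreover, the lemma lets us prescribe a condition in the copy. This removes the two cases of Zapletal's proof (equal or distinct copies), together with the intersection and separation propositions that handle them.

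\section{Resampling the L\'evy collapse}\label{s.collapse}

Let $V$ be a model of ZFC, for example $L$, in which $\Omega$ is inaccessible. For $\alpha\leq\beta\leq\Omega$, let $\P_{\alpha,\beta}$ be the set of finite partial functions $p$ on $[\alpha,\beta)\times\omega$ with $p(\gamma,n)<\gamma$, ordered by reverse inclusion. We identify $\P_{\alpha,\delta}$ with $\P_{\alpha,\beta}\times\P_{\beta,\delta}$. The L\'evy collapse is $\P=\P_{0,\Omega}$. For a filter $H$ on $\P$, write $H_{\alpha,\beta}=H\cap\P_{\alpha,\beta}$ and $H_\alpha=H_{0,\alpha}$.

Fix a $\P$-generic filter $G$ over $V$. \emph{Solovay's model} $M$ consists of the sets that are hereditarily definable in $V[G]$ from $\omega$-sequences of ordinals. In particular, $M$ contains all reals of $V[G]$. We need two elementary facts (see \cite{solovay} or \cite[Chapters 15 and 26]{jech}).

\medskip

{\bf Fact 1.} Every $\omega$-sequence of ordinals in $V[G]$, and hence every real and every $\omega$-sequence of reals, belongs to $V[G_\alpha]$ for some $\alpha<\Omega$.

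\medskip

{\bf Fact 2.} For $\alpha<\Omega$, the set $\mathcal P(\omega)\cap V[G_\alpha]$ is countable in $V[G]$.

\medskip

Fact 1 holds because $\Omega$ is regular and $\P$ has the $\Omega$-chain condition. Fact 2 holds because $V[G_\alpha]$ has fewer than $\Omega$ reals, and $G$ makes every ordinal below $\Omega$ countable.

\begin{lemma}\label{l.resample}
Let $\omega\leq\alpha<\beta<\Omega$ and $q\in\P_{\alpha,\beta}$. There is a $\P$-generic filter $H$ over $V$ such that
\begin{enumerate}
\item $V[H]=V[G]$ and $H_\alpha=G_\alpha$;
\item $H_{\alpha,\beta}$ contains $q$ and is $\P_{\alpha,\beta}$-generic over $V[G_\beta]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Q=\P_{\alpha,\beta}$ and $\R=\P_{\beta,\Omega}$. In $V$, fix bijections $e_\gamma\colon\beta+\gamma\to\gamma\times(\beta+\gamma)$ for $\alpha\leq\gamma<\beta$. Split each $r\in\R$ into a pair $j(r)=(r_0,r_1)\in\Q\times\R$ by setting
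$$
\big(r_0(\gamma,n),\ r_1(\beta+\gamma,n)\big)=e_\gamma\big(r(\beta+\gamma,n)\big)
$$
whenever the right-hand side is defined. At all other coordinates $r_0$ is undefined and $r_1$ agrees with $r$. Then $j$ is an isomorphism of $\R$ onto a dense subset of $\Q\times\R$, namely the set of pairs in which, for $\alpha\leq\gamma<\beta$, the value $r_0(\gamma,n)$ is defined exactly when $r_1(\beta+\gamma,n)$ is.

Under $j$, the filter $G_{\beta,\Omega}$ corresponds to a $\Q\times\R$-generic filter $h\times k$ over $V[G_\beta]$. So, with $g=G_{\alpha,\beta}$, the product $G_\alpha\times g\times h\times k$ is generic over $V$ and generates $V[G]$. A finite change to the function $\bigcup h$ is effected by an automorphism of $\Q$ lying in $V$, so we may assume that $q\in h$. Now interchange $g$ and $h$. The product $G_\alpha\times h\times g\times k$ is still generic and generates the same model, so
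$$
H=G_\alpha\times h\times j^{-1}[g\times k]
$$
satisfies (1) and (2).
\end{proof}

\section{No infinite mad families in Solovay's model}\label{s.main}

Theorem \ref{t.main} is contained in the following statement, since every family in $M$ is definable in the stated way, and the set $z$ belongs to $M$.

\begin{theorem}\label{t.def}
In $V[G]$, let $\mathcal A$ be an infinite almost disjoint family that is definable from an $\omega$-sequence of ordinals. Then some infinite $z\subseteq\omega$ has finite intersection with every member of $\mathcal A$.
\end{theorem}

\begin{proof}
Work in $V[G]$. Write $\mathcal A=\{x:\varphi(x,s)\}$, where $s$ is an $\omega$-sequence of ordinals, and pick distinct $a_0,a_1,\ldots\in\mathcal A$. By Fact 1 there is an infinite $\alpha<\Omega$ such that $s$ and $(a_i)_{i\in\omega}$ belong to $N=V[G_\alpha]$.

In $N$, the subsets of $\omega$ that almost contain all but finitely many $a_i$ form a filter, which includes the cofinite sets. Extend it, in $N$, to an ultrafilter $U$. Then
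\begin{equation}\tag{$*$}\label{eq.U}
\text{no member of $U$ is a subset of a member of $\mathcal A$.}
\end{equation}
Indeed, if $u\in N$ and $u\subseteq x\in\mathcal A$, then $\omega\setminus u$ almost contains every $a_i\neq x$, and so $\omega\setminus u\in U$.

\medskip

{\bf Claim.} Every $x\in\mathcal A$ is disjoint from some member of $U$.

\medskip

{\it Proof of claim}: Suppose that $x\in\mathcal A$ meets every member of $U$. As $U$ is nonprincipal, it meets each of them in an infinite set. Regard $V[G]$ as the extension of $N$ by $G_{\alpha,\Omega}$. By Fact 1, $x$ has a $\P_{\alpha,\beta}$-name $\sigma\in N$ for some $\beta$ with $\alpha<\beta<\Omega$. Choose $p\in G_{\alpha,\Omega}$ such that, in $N$,
$$
p\forces_{\P_{\alpha,\Omega}}\text{``$\varphi(\sigma,s)$, and $\sigma$ meets every member of $U$''}.
$$
After increasing $\beta$ we may assume that $p$ belongs to $\Q=\P_{\alpha,\beta}$. For $r\leq p$ in $\Q$, define in $N$
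$$
u(r)=\{n\in\omega:(\exists r'\leq_{\Q} r)\ r'\forces_\Q n\in\sigma\}.
$$
The condition $r$ forces that $\sigma$ is disjoint from $\omega\setminus u(r)$. By the choice of $p$, this set is not in $U$. Hence $u(r)\in U$.

By \eqref{eq.U} there is some $n_0\in u(p)\setminus x$. Choose $q\leq_\Q p$ forcing $n_0\in\sigma$, take $H$ as in Lemma \ref{l.resample}, and let $y$ be the value of $\sigma$ under $H_{\alpha,\beta}$. Since $p\in H$ and $N[H_{\alpha,\Omega}]=V[G]$, the formula $\varphi(y,s)$ holds in $V[G]$. Thus $y\in\mathcal A$, and $y\neq x$ because $n_0\in y$.

On the other hand, each $u(r)$ has infinite intersection with $x$. Therefore, for each $m\in\omega$, the set
$$
D_m=\{r\in\Q:(\exists n\in x)\ (n\geq m\ \wedge\ r\forces_\Q n\in\sigma)\}
$$
is dense below $p$. It belongs to $V[G_\beta]$, so $H_{\alpha,\beta}$ meets it. It follows that $x\cap y$ is infinite, although $\mathcal A$ is almost disjoint.\hfill {\tiny Claim.}$\dashv$

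\medskip

By Fact 2 we can write $U=\{u_i:i\in\omega\}$. Choose $z_0<z_1<\cdots$ with $z_i\in u_0\cap\cdots\cap u_i$, and let $z=\{z_i:i\in\omega\}$. Every $u_i$ almost contains $z$, so by the claim $z\cap x$ is finite for every $x\in\mathcal A$.
\end{proof}

Two further results of \cite{tornquist} can be read off from this.

\begin{corollary}
In Solovay's model, each infinite almost disjoint family lies in a proper ideal on $\omega$ that has countably many generators.
\end{corollary}

\begin{proof}
By the claim, the sets $\omega\setminus u_i$ generate such an ideal. The sequence $(u_i)_{i\in\omega}$ is coded by a real, so it belongs to $M$.
\end{proof}

\begin{corollary}
In $V[G]$, no infinite mad family is projective.
\end{corollary}

\begin{proof}
A projective set is definable from a real, so Theorem \ref{t.def} applies.
\end{proof}

\section{An open problem}

The proof depends on having forcing names for the members of the family, and so it says nothing about the following question from \cite{tornquist}, which as far as we know remains open.

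\begin{problem}
Is the nonexistence of infinite mad families a consequence of the Axiom of Determinacy?
\end{problem}

Neeman and Norwood \cite{NN} proved that it is a consequence of $\mathrm{AD}^+$. By \cite{HLZ}, it would be enough to derive the Ramsey property for all sets from AD.

\end{document}
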